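\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\title[Fractional pressure in a rough medium]{Porous medium flow with a fractional potential pressure and bounded measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a gas driven by a nonlocal pressure through a heterogeneous medium. The equation is
\[
 \partial_t u-\dv(uA\nabla L^{-s}u)=0,\qquad L=-\dv(A\nabla),\quad 0<s<1/2,
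\]
in a bounded Lipschitz domain, with Dirichlet conditions for $L$. The matrix $A$ is symmetric, uniformly elliptic and only measurable. Let $\beta_L$ be the De Giorgi--Nash exponent of $L$. We construct entropy solutions and prove that they are H\"older continuous up to the boundary when $2s<\beta_L$. This threshold is sharp: for every $\beta<2s$ there is an operator with $\beta_L=\beta$ for which a solution with smooth initial data develops an interior discontinuity. For the Laplacian, the same threshold decides continuity at a reentrant corner.
\end{abstract}

\maketitle

\section{Introduction}
A gas of density $u\geq0$ in a porous medium satisfies $\partial_tu+\dv(ub)=0$. Darcy's law gives the velocity as $b=-A\nabla p$, where $p$ is the pressure and $A(x)$ is the permeability. Caffarelli and V\'azquez \cite{cv11} took $A=I$ and the long-range pressure $p=(-\Delta)^{-s}u$, and constructed weak solutions of
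\begin{equation}\label{e:cv}
 \partial_tu=\dv(u\nabla(-\Delta)^{-s}u)\quad\text{in }\R^n.
\end{equation}
H\"older continuity was proved by Caffarelli, Soria and V\'azquez \cite{csv13} for $s\neq1/2$, and in \cite{cv15} for $s=1/2$. It has been extended to a fractional time derivative \cite{acv17}, to nonlinear pressure laws \cite{itv20} and to anisotropic convolution kernels \cite{cgps26}. In all of these works the pressure is given by a translation invariant kernel.

In a real medium the permeability varies and need not be continuous. The corresponding equation is
\begin{equation}\label{e:main}
 \partial_tu=\dv(uA\nabla L^{-s}u)\quad\text{in }(0,\infty)\times\Omega,\qquad L=-\dv(A\nabla),
\end{equation}
where $L$ carries the Dirichlet condition and its powers are defined spectrally. Weak solutions in smooth domains were studied for $A=I$ by Nguyen and V\'azquez \cite{nv18} and by Huaroto and Neves \cite{hn18}, and for smooth $A$ by Huaroto \cite{h19}. We ask whether \eqref{e:main} has a De Giorgi--Nash theory: are solutions H\"older continuous if $A$ is only bounded, measurable and elliptic? For the local porous medium equation the answer is yes \cite{d93}. It is also yes for nonlocal porous medium equations with measurable kernels and no transport term \cite{klp25}. To our knowledge the question has remained open for \eqref{e:main}. We show that the answer depends on the relation between $s$ and the medium.

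Throughout, $n\geq2$, $0<s<1/2$, and $\Omega\subset\R^n$ is a bounded Lipschitz domain. The matrix $A$ is symmetric and measurable on $\R^n$, with $\Lambda^{-1}I\leq A\leq\Lambda I$. Functions on $\Omega$ are extended by zero. For $0<\beta\leq1$ consider the estimate
\begin{equation}\label{e:H}
 \osc_{B_r(x)}h\leq C_0\Big(\frac rR\Big)^{\beta}\Big(\osc_{B_R(x)}h+R^2\|Lh\|_{L^\infty(B_R(x)\cap\Omega)}\Big)
\end{equation}
for all $x\in\R^n$, $0<r\leq R$, and $h\in H_0^1(\Omega)$ with $Lh\in L^\infty(\Omega)$. Since $\|h\|_\infty\leq C\|Lh\|_\infty$, it is enough to check it for $R\leq1$. We let $\beta_L$ be the supremum of those $\beta$ for which \eqref{e:H} holds with some $C_0$. The De Giorgi--Nash theorem \cite[Chapter 8]{gt01} says that $\beta_L$ is bounded below by a positive number depending only on $n,\Lambda,\Omega$.

\subsection{The effect of the medium}
Write $\sigma=1-s$. In nondivergence form \eqref{e:main} reads
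\[
 \partial_tu+b\cdot\nabla u+uL^\sigma u=0.
\]
Where $u\approx1$, diffusion acts across a distance $r$ in time $r^{2-2s}$. The pressure created by distant mass is nearly $L$-harmonic. It may therefore oscillate by $r^{\beta_L}$ on $B_r$, and then it carries the gas across $B_r$ in time $r^{2-\beta_L}$. Diffusion is the faster process exactly when $2s<\beta_L$.

For constant coefficients the leading velocity is a translation, which \cite{csv13} removes by a change of frame when $s>1/2$. In a rough medium the leading velocity can focus the flow on a point, and no change of frame helps.

There is a second difficulty at small scales. In \cite{csv13} the transport term is absorbed by the interaction between the positive and negative truncations of $u$, using a pointwise bound for the gradient of the kernel of $(-\Delta)^{-s}$. No such bound holds for $L^{-s}$. We decompose the pressure with the heat semigroup and combine a Morrey bound at each scale with a trace inequality. The resulting energy inequality needs no assumption on $\beta_L$ and holds on moving sets. It is the main tool for both the regularity theorem and the counterexamples.

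\subsection{Overview of the main results}
We work with entropy solutions, which are defined in Section \ref{s:operator}. They are weak solutions that satisfy the local energy inequalities inherited from vanishing viscosity. Unlike in \cite{h19}, no condition is placed on the flux through $\partial\Omega$.

\begin{theorem}\label{t:existence}
Let $0\leq u_0\leq M$. Then \eqref{e:main} has an entropy solution with $u(0)=u_0$ and $0\leq u\leq M$. If a group of orthogonal maps preserves $\Omega$, $A$ and $u_0$, then $u$ can be taken invariant under this group.
\end{theorem}

Our main result is the following pair of theorems.

\begin{theorem}\label{t:continuity}
Assume $2s<\beta_L$, and let $0\leq u\leq M$ be any entropy solution of \eqref{e:main}. Then $u$, extended by zero, is continuous in $(0,\infty)\times\R^n$, and
\[
 |u(t,x)-u(t',x')|\leq CM\left(\frac{|x-x'|^{2\sigma}+M|t-t'|}{M\max\{t,t'\}}\right)^{\alpha}.
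\]
The constants $C,\alpha>0$ depend only on $n,s,\Lambda$, the constant $\theta$ in \eqref{e:density}, and a pair $\beta>2s$, $C_0$ for which \eqref{e:H} holds.
\end{theorem}

\begin{theorem}\label{t:loss}
Let $0<s<1/2$. In each of the following situations there are $u_0\in C_c^\infty(\Omega)$ with $0\leq u_0\leq1$, an entropy solution $u$, and an open interval of times $t$ for which $u(t,\cdot)$ has no representative that is continuous at the origin.
\begin{itemize}
\item[(a)] $n\geq3$ is arbitrary, $\Omega=B_1$, and $A$ is a suitable matrix, smooth outside the origin.
\item[(b)] $n=4$, $\Omega=B_1$, $\beta\in(0,2s)$ is arbitrary, and $A$ is a suitable matrix, smooth outside the origin, with $\beta_L=\beta$.
\item[(c)] $n=2$, $A=I$, and $\Omega$ is a sector with vertex $0$, radius $1$ and opening $\pi/\beta$, where $1/2<\beta<2s$. Here $\beta_L=\beta$, and $u(t,x)$ does not tend to zero at the vertex.
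\end{itemize}
\end{theorem}

\begin{remark}
Thus in every medium solutions are H\"older continuous for small $s$, but for $n\geq3$ no $s\in(0,1/2)$ works for all media. Classical elliptic theory gives $\beta_L=1$ if $A$ is continuous and $\partial\Omega$ is $C^1$, or if $A=I$ and $\Omega$ is convex. In these cases Theorem \ref{t:continuity} covers all $s<1/2$.
\end{remark}

The examples use conical coefficients, as in Meyers \cite{m63}. The mechanism of pushing two different values into one point is that of Silvestre, Vicol and Zlato\v s \cite{svz13}, who treat linear equations with a prescribed supercritical drift. Here the drift is produced by the solution itself.

\subsection{Future directions}
We do not treat the endpoint $2s=\beta_L$ or the range $s\geq1/2$. We also do not know whether interior discontinuities can form when $n=2$. Uniqueness for \eqref{e:main} is not addressed, and the solutions in Theorem \ref{t:loss} are those given by Theorem \ref{t:existence}.

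\subsection{Outline}
Section \ref{s:operator} contains the semigroup estimates and the definition of solution. Theorem \ref{t:existence} is proved in Section \ref{s:existence}. In Section \ref{s:lemmas} we state the lemmas on which the rest depends. The energy inequality is proved in Section \ref{s:energy} and the decrease in oscillation in Section \ref{s:oscillation}. Theorems \ref{t:continuity} and \ref{t:loss} are proved in Sections \ref{s:regularity} and \ref{s:loss}. Two linear lemmas are left to the appendix.

\subsection{Notation}
The following conventions are used throughout.
\begin{itemize}
\item $\sigma=1-s\in(1/2,1)$ and $\kappa=2\sigma/n$.
\item $t$ is the time in \eqref{e:main}, and $\tau$ is the parameter of the semigroup $e^{-\tau L}$.
\item $g_\pm=\max\{\pm g,0\}$, $\delta g=g(x)-g(y)$, and $\bar g=(g(x)+g(y))/2$.
\item $d\mu=|x-y|^{-n-2\sigma}dx\,dy$, $[g]_U^2=\iint_{U\times U}|\delta g|^2d\mu$, and $[g]=[g]_{\R^n}$.
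\item $G_\tau(x)=\tau^{-n/2}e^{-c|x|^2/\tau}$, where $c>0$ may decrease from line to line.
\item $\theta>0$ is a constant such that
\begin{equation}\label{e:density}
 |B_r(x)\setminus\Omega|\geq\theta|B_r|\qquad\text{for all }x\notin\Omega,\ r>0.
\end{equation}
\end{itemize}

\section{The operator $L$}\label{s:operator}
Let $\tilde H_\tau(x,y)$ be the heat kernel of $-\dv(A\nabla)$ in $\R^n$, and let $H_\tau(x,y)$ be that of $L$, extended by zero. We use the following facts from \cite{a67} and \cite[Chapter 6]{o05}, with constants depending on $n,\Lambda$. The kernel $\tilde H_\tau$ is symmetric, has integral one, and is bounded above and below by Gaussians. Moreover
\[
 0\leq H_\tau\leq\tilde H_\tau,\qquad \tau|\partial_\tau H_\tau(x,y)|\leq CG_\tau(x-y).
\]
We also use Caccioppoli's inequality in the form
\begin{equation}\label{e:cacc}
 \int_{B_\rho(x)}|\nabla h|\leq C\rho^{n-1}\Big(\osc_{B_{2\rho}(x)}h+\rho^2\|Lh\|_{L^\infty(B_{2\rho}(x)\cap\Omega)}\Big),\qquad h\in H_0^1(\Omega).
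\end{equation}
If $B_{2\rho}(x)\subset\Omega$ this is the usual inequality for $h$ minus a constant. Otherwise it is the inequality for $h$ itself, since then $\sup|h|\leq\osc h$ on $B_{2\rho}(x)$.

\begin{lemma}\label{l:heat}
Let $\Pi_\tau=1-e^{-\tau L}1_\Omega$. Then $0\leq\Pi_\tau\leq CG_\tau*1_{\Omega^c}$. If $v\in L^\infty(\Omega)$ and $k\in\R$, then
\begin{equation}\label{e:heat}
 |e^{-\tau L}v-k|+\tau|Le^{-\tau L}v|1_\Omega\leq CG_\tau*|v-k|\quad\text{in }\R^n,
\end{equation}
and for $\rho\leq\sqrt{n\tau}$,
\begin{equation}\label{e:morrey}
 \int_{B_\rho(x)}|\nabla e^{-\tau L}v|\leq C\rho^{n-1}(G_\tau*|v-k|)(x).
\end{equation}
Here $C$ depends only on $n,\Lambda,\theta$.
\end{lemma}

\begin{proof}
The function $\int_{\Omega^c}\tilde H_\tau(x,y)dy$ solves the parabolic equation in $\R^n$. By \eqref{e:density} and the Gaussian lower bound, it is at least $c>0$ on $\Omega^c$. In $\Omega$, $\Pi_\tau$ solves the same equation with initial value $0$ and boundary value $1$. The maximum principle gives the bound for $\Pi_\tau$.

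Next, $\partial_\tau\Pi_\tau=Le^{-\tau L}1_\Omega$ is nonnegative and equals $e^{-(\tau-\tau')L}\partial_{\tau'}\Pi_{\tau'}$ for $\tau'<\tau$. Averaging over $\tau'\in(\tau/4,\tau/2)$ gives
\[
 \tau\partial_\tau\Pi_\tau\leq CG_\tau*\Pi_{\tau/2}\leq CG_\tau*1_{\Omega^c}.
\]
Now \eqref{e:heat} follows from $e^{-\tau L}v-k=e^{-\tau L}((v-k)1_\Omega)-k\Pi_\tau$ and $|k|1_{\Omega^c}\leq|v-k|$. Combining \eqref{e:heat} and \eqref{e:cacc} gives \eqref{e:morrey}.
\end{proof}

With $c_\sigma=\sigma/\Gamma(1-\sigma)$ we have $L^\sigma=c_\sigma\int_0^\infty(1-e^{-\tau L})\tau^{-1-\sigma}d\tau$. Define
\[
 J=\frac{c_\sigma}2\int_0^\infty\tilde H_\tau\frac{d\tau}{\tau^{1+\sigma}},\qquad
 J'=c_\sigma\int_0^\infty(\tilde H_\tau-H_\tau)\frac{d\tau}{\tau^{1+\sigma}},
\]
and $Zv(x)=\int_{\R^n}J'(x,y)v(y)dy$. Then $J$ is comparable to $|x-y|^{-n-2\sigma}$ and $0\leq J'\leq2J$. By Lemma \ref{l:heat},
\begin{equation}\label{e:kill}
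 Z1(x)=c_\sigma\int_0^\infty\Pi_\tau(x)\frac{d\tau}{\tau^{1+\sigma}}\leq C\int_{\Omega^c}\frac{dy}{|x-y|^{n+2\sigma}},\qquad x\in\Omega.
\end{equation}
For $v,g\in H_0^1(\Omega)$ we obtain
\begin{equation}\label{e:form}
 \int A\nabla L^{-s}v\cdot\nabla g=\E(v,g):=\iint\delta v\,\delta g\,J\,dx\,dy+\int g\,Zv.
\end{equation}
The same computation and \eqref{e:kill} show that $\|L^{\sigma/2}v\|_2\leq C[v]$ for all $v\in H^\sigma(\R^n)$ that vanish outside $\Omega$. This is valid with any exponent in $(0,1)$ in place of $\sigma$. In particular
\begin{equation}\label{e:bL2}
 \|\nabla L^{-s}v\|_2\leq C\|L^{1/2-s}v\|_2\leq C\|v\|_{H^{1-2s}(\R^n)},\qquad 1-2s<\sigma.
\end{equation}

We can now define solutions. Let $F\in C^{1,1}_{loc}([0,\infty))$ be convex and let $\phi(t,x)\geq0$ be Lipschitz with compact support. We call $(F,\phi)$ admissible if $F(0)=F'(0)=0$, or if $\phi$ is supported in $\R\times\Omega$. We write $P(u)=uF'(u)-F(u)$, a nondecreasing function.

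\begin{definition}
An entropy solution is a bounded function $u\geq0$ with the following properties. It belongs to $C([0,\infty);H^{-1}(\Omega))$, and to $L^2(0,T;H^{\sigma'}(\R^n))$ for all $T<\infty$ and $\sigma'<\sigma$. It satisfies $\partial_tu+\dv(ub)=0$ in distributions in $(0,\infty)\times\Omega$, where $b=-A\nabla L^{-s}u$. Finally, there is a set of times $\T\ni0$ of full measure such that
\begin{equation}\label{e:entropy}
 \int F(u)\phi\,dx\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\E(u,P(u)\phi)\,dt\leq\int_{t_1}^{t_2}\!\!\int F(u)(\partial_t\phi+b\cdot\nabla\phi)
\end{equation}
for all admissible $(F,\phi)$ and all $t_1<t_2$ in $\T$.
\end{definition}

By \eqref{e:bL2} the right side is finite. On the left we have
\begin{equation}\label{e:split}
 \E(u,P\phi)=\iint\bar\phi\,\delta u\,\delta P\,J+\iint\bar P\,\delta u\,\delta\phi\,J+\int P\phi\,Zu.
\end{equation}
The first integrand is nonnegative. The second integral converges absolutely, as one sees by taking $\sigma'>2\sigma-1$. The third integrand is nonnegative if $F(0)=F'(0)=0$, and bounded if $\phi$ is supported in $\R\times\Omega$. So \eqref{e:entropy} is meaningful. Since $u$ is weakly continuous in time, a bound that holds almost everywhere in an open set holds on each of its time slices, including the first and last.

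The class of entropy solutions is preserved by translations in time and by
\begin{equation}\label{e:scale}
 u\mapsto N^{-1}u(r^{2\sigma}t/N,\,x_0+rx).
\end{equation}
This changes $A$ and $\Omega$, but not $\Lambda$, $\theta$, or the constants in \eqref{e:H}. We split the velocity as $b=b_{<r}+b_{>r}$, where
\[
 b_{>r}=-\frac1{\Gamma(s)}\int_{r^2}^\infty\tau^{s-1}A\nabla e^{-\tau L}u\,d\tau
\]
and $b_{<r}$ is the same integral over $(0,r^2)$. Under \eqref{e:scale}, $b_{>r}$ corresponds to $b_{>1}$.

\section{Existence}\label{s:existence}
The natural entropy $u\log u$ of \cite{cv11} is not admissible up to the boundary. We use instead the test function $u^\gamma$ and the resulting $W^{2\sigma/(2+\gamma),2+\gamma}$ estimate, as in \cite[Section 4]{acv17}; see also \cite{nv18}.

\begin{proof}[Proof of Theorem \ref{t:existence}]
\textbf{First Step: The viscous problem.}
For $0<\e<1$ and $D(u)=\min\{u_+,M\}$ consider
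\[
 \partial_tu+\e Lu=\dv(D(u)A\nabla L^{-s}u),\qquad u(0)=u_0.
\]
We use Galerkin's method in sums of full eigenspaces of $L$, which preserves all symmetries. The approximations satisfy
\[
 \frac12\frac d{dt}\|u\|_2^2+\e\|L^{1/2}u\|_2^2\leq M\|L^{1/2-s}u\|_2\|L^{1/2}u\|_2\leq\frac\e2\|L^{1/2}u\|_2^2+C_\e\|u\|_2^2.
\]
They are therefore bounded in $L^2(0,T;H_0^1)\cap H^1(0,T;H^{-1})$ for each $T$. By the Aubin--Lions lemma \cite{s87}, they and their velocities converge strongly in $L^2$ along a subsequence. This gives a solution $u=u_\e$ in the same class. Testing with $u_-$ shows that $u\geq0$. Testing with $(u-M)_+$, and using $\E(u,(u-M)_+)\geq0$, shows that $u\leq M$. Hence $D(u)=u$.

\textbf{Second Step: Uniform estimates.}
For admissible $(F,\phi)$ we may test with $F'(u)\phi$. Since
\[
 u\nabla(F'(u)\phi)=\nabla(P(u)\phi)+F(u)\nabla\phi,
\]
we obtain \eqref{e:entropy} as an equality with two extra terms. These are $\e\iint F''(u)\phi A\nabla u\cdot\nabla u\geq0$ on the left and $-\e\iint F'(u)A\nabla u\cdot\nabla\phi$ on the right.

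Take $\phi=1$ on $[t_1,t_2]\times\Omega$. The choice $F=u^2/2$ gives $\e\iint|\nabla u|^2\leq C$. Next take $F'=(u+d)^\gamma-d^\gamma$ with $0<\gamma<1$, and let $d\to0$. Then $P\to\frac\gamma{1+\gamma}u^{1+\gamma}$. Since $\delta u\,\delta(u^{1+\gamma})\geq|\delta u|^{2+\gamma}$, Fatou's lemma gives
\[
 \int_0^T\!\!\iint|\delta u|^{2+\gamma}d\mu\,dt\leq C_\gamma M^{1+\gamma}|\Omega|.
\]
By H\"older's inequality, $u_\e$ is bounded in $L^2(0,T;H^{\sigma'}(\R^n))$ for $\sigma'<2\sigma/(2+\gamma)$, and hence for all $\sigma'<\sigma$. By \eqref{e:bL2}, $\partial_tu_\e$ is bounded in $L^2(0,T;H^{-1})$.

\textbf{Third Step: The limit.}
Along a subsequence, $u_\e\to u$ in $C([0,T];H^{-1})$ and in $L^2(0,T;H^{\sigma'})$ for all $T$ and $\sigma'<\sigma$. We may also assume convergence almost everywhere, and $u_\e(t)\to u(t)$ in $L^2$ for $t$ in a set $\T\ni0$ of full measure. The velocities converge in $L^2$ by \eqref{e:bL2}, and the extra term on the right is $O(\sqrt\e)$. In \eqref{e:split} we use Fatou's lemma for the first term, strong convergence for the second, and Fatou's lemma or dominated convergence for the third. Thus $u$ is an entropy solution.
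\end{proof}

For later use we note that this solution satisfies
\begin{equation}\label{e:time}
 \|u(t)-u_0\|_{H^{-1}}\leq C\sqrt t\qquad(0\leq t\leq1),
\end{equation}
where $C$ depends on $u_0$ only through $M$.

\section{Continuity: Setting and Lemmas}\label{s:lemmas}
Let $u$ be an entropy solution and let $I=[t_1,t_2]$ with $t_1\in\T$. Let $\psi$ be a Lipschitz function on $I\times\R^n$. We put $U_r=\{\psi<r\}$ and denote the time slices of this set by $U_r(t)$. Given a level $k\in[1/8,1]$, set
\[
 w=(u-k)_\pm,\qquad f=(u-k)_\mp.
\]
We call these the upper and the lower case. Assume that for some $R\in\R$, $K\geq1$ and $0<\ell\leq1$, the following conditions hold for $t\in I$.
\begin{itemize}
\item[(E1)] $U_R(t)\subset B_K$, and in $\R^n$ we have $|\nabla\psi|\leq K$, $u\leq K(1+|x|)$ and $w\leq K\ell(1+|x|)$.
\item[(E2)] In $U_R$ we have $b_{>1}=V+W$, where $\partial_t\psi+V\cdot\nabla\psi\geq-K$, and $\int_{B\cap U_R(t)}|W|\leq K\rho^{n-1}$ for every ball $B$ of radius $\rho\leq1$.
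\item[(E3)] In the lower case, $U_R(t)\subset\Omega$ and $Zu\leq K\ell$ in $U_R$.
\end{itemize}
These conditions persist if $R$ is decreased, or if $k$ is moved within $[1/8,1]$ so that $w$ decreases. No bound is placed on $V$. In the next two lemmas $C$ and $c$ depend only on $n,s,\Lambda,\theta,K$. In particular they do not depend on the length of $I$.

\begin{lemma}\label{l:energy}
Assume {\rm(E1)--(E3)} and let
\[
 E=|\{w>0\}\cap U_R|+|\{w(t_1)>0\}\cap U_R(t_1)|.
\]
There is $q=q(n,s)$ such that for $0<R-r\leq1$ and $0<\e\leq1$,
\begin{gather}
 \int_I\iint_{U_r(t)\times\R^n}w(x)f(y)\,d\mu\,dt\leq C(R-r)^{-q}\ell^2E,\label{e:cross}\\
 |\{w>\e\ell\}\cap U_r|\leq C(\e(R-r))^{-q}E^{1+\kappa}.\label{e:levels}
\end{gather}
\end{lemma}

De Giorgi's iteration turns this into a pointwise bound.

\begin{lemma}\label{l:dg}
Assume in addition that $w(t_1)=0$ in $U_R(t_1)$ and $k\pm\e\ell\in[1/8,1]$. If
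\[
 |\{w>0\}\cap U_R|\leq c(\e(R-r))^{q/\kappa},
\]
then $w\leq\e\ell$ in $U_r$.
\end{lemma}

\begin{proof}
Let $E_j$ be the measure of $\{w>(1-2^{-j})\e\ell\}\cap U_{r+2^{-j}(R-r)}$. By \eqref{e:levels},
\[
 E_{j+1}\leq C\big(4^{-j-1}\e(R-r)\big)^{-q}E_j^{1+\kappa}.
\]
The assumption on $E_0$ implies $E_j\to0$.
\end{proof}

The condition $2s<\beta_L$ is needed only in the next lemma. For $\eta>0$ define
\[
 \Psi(x)=\big((2|x|)^\eta-1\big)1_{\{|x|\geq4\}}.
\]
If $\eta\leq1$, concavity gives $\Psi\leq2\eta|x|$.

\begin{lemma}\label{l:osc}
Assume \eqref{e:H} with $\beta>2s$. There are $T,\lambda,\eta_1\in(0,1/2)$, depending only on $n,s,\Lambda,\theta,\beta,C_0$, with the following property. Suppose that $\eta\leq\eta_1$, $0<\omega\leq1$, and an entropy solution $v$ satisfies
\begin{equation}\label{e:trap}
 1-\omega-\omega\Psi\leq v\leq1+\omega\Psi\qquad\text{in }[-T,0]\times\R^n.
\end{equation}
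Then either $v\leq1-\lambda\omega$ in $(-T/4,0)\times B_{1/2}$, or $v\geq1-\omega+\lambda\omega$ in that set.
\end{lemma}

We will also need a trace inequality of Fefferman--Phong type. It is proved in the appendix.

\begin{lemma}\label{l:trace}
Let $Q$ be a cube of side $\rho$. Let $g\geq0$ satisfy $\int_{Q'}g\leq a|Q'|^{1-1/n}$ for $Q$ and all of its dyadic subcubes $Q'$. If $w_Q$ is the mean of $w$ over $Q$, then
\[
 \int_Qw^2g\leq Ca\rho^{-1}\big(|Q|w_Q^2+\rho^{2\sigma}[w]_Q^2\big).
\]
\end{lemma}

\section{The energy inequality}\label{s:energy}
\begin{proof}[Proof of Lemma \ref{l:energy}]
\textbf{First Step: Choice of entropy.}
As in \cite{csv13} we use a logarithmic entropy, namely
\[
 F(u)=\big(u\log(u/k)-u+k\big)1_{\{w>0\}}.
\]
Then $P(u)=\pm w$. By (E1) and $k\geq1/8$, we have $cw^2\leq F(u)\leq Cw^2$ in $U_R$.

In the upper case $F$ is admissible with any $\phi$. In the lower case $\phi$ will be supported in $\Omega$, and we approximate $F$ by $F_d$ with $F_d''=1_{\{u<k\}}/(u+d)$ and $F_d(k)=F_d'(k)=0$. Both $F_d$ and $P_d$ converge uniformly as $d\to0$. By \eqref{e:split} and Fatou's lemma, \eqref{e:entropy} holds for $F$.

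\textbf{Second Step: The diffusion term.}
Let $r\leq r_1<r_2<R$, $N=1/(r_2-r_1)$ and $r_*=(r_1+r_2)/2$. Let $\zeta=\chi(\psi)$, where $\chi$ is nonincreasing, $\chi=1$ up to $r_1$, $\chi=0$ from $r_*$ on, and $|\chi'|\leq2N$. We take $\phi=\zeta^2$. Since $\pm(u-k)=w-f$ and $wf=0$,
\[
 \delta u\,\delta(P\phi)=|\delta(w\zeta)|^2-w(x)w(y)|\delta\zeta|^2+(w\phi)(x)f(y)+(w\phi)(y)f(x).
\]
By (E1) and $2\sigma>1$,
\[
 \iint w(x)w(y)|\delta\zeta|^2d\mu\leq CN^2\ell\int_{U_R(t)}w.
\]
The term $\int P\phi\,Zu$ is nonnegative in the upper case. By (E3) it is at least $-K\ell\int_{U_R(t)}w$ in the lower case. By (E2), $\partial_t\phi+V\cdot\nabla\phi\leq CN$. Hence the energy
\[
 X(\zeta)=\sup_{t\in I\cap\T}\int(w\zeta)^2+\int_I[w\zeta]^2dt+\int_I\iint(w\zeta^2)(x)f(y)\,d\mu\,dt
\]
satisfies
\begin{equation}\label{e:X}
 X(\zeta)\leq CN^2\ell^2E+CN\int_I\int_{U_{r_*}(t)}w^2\big(|b_{<1}|+|W|\big).
\end{equation}
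Define
\[
 \D(r,t)=[w]_{U_r(t)}^2+\iint_{U_r(t)\times\R^n}w(x)f(y)\,d\mu,\qquad\D(r)=\int_I\D(r,t)\,dt.
\]
Then $\D(r_1)\leq X(\zeta)$. The right side of \eqref{e:X} is finite, so $\D$ is finite below $R$.

\textbf{Third Step: The transport term.}
Fix $t$, and let $E(t)=|\{w(t)>0\}\cap U_R(t)|$. We claim that for $0<d\leq c/N$,
\begin{equation}\label{e:drift}
 \int_{U_{r_*}(t)}w^2\big(|b_{<1}|+|W|\big)\leq Cd^{2\sigma-1}\D(r_2,t)+Cd^{-1}\ell^2E(t).
\end{equation}
Let $U'$ be the $\sqrt n\,d$-neighborhood of $U_{r_*}(t)$. If $c$ is small, the $d$-neighborhood of $U'$ lies in $U_{r_2}(t)$.

We begin with the scales above $d$. By (E2), (E1), and \eqref{e:morrey} with the constant $0$, the function
\[
 g=|W|1_{U_R(t)}+\int_{d^2}^1\tau^{s-1}|\nabla e^{-\tau L}u|\,d\tau
\]
satisfies the hypothesis of Lemma \ref{l:trace} with $a\leq C$, on every cube of side $d$ in $U'$. We sum over the cubes of a grid of side $d$ that meet $U_{r_*}(t)$. This bounds $\int_{U_{r_*}(t)}w^2g$ by the right side of \eqref{e:drift}.

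Now let $\tau<d^2$. Let $Q$ be a cube of a grid of side $\sqrt\tau$ that meets $U_{r_*}(t)$. Let $a_Q$ be the best constant in Lemma \ref{l:trace} for $g=|\nabla e^{-\tau L}u|$. We apply \eqref{e:morrey} twice, with the constants $0$ and $u(x)$, and get
\[
 a_Q\leq C,\qquad a_Q\leq C\int G_\tau(x-y)|\delta u|\,dy\quad\text{for a.e. }x\in Q.
\]
We use the first bound for the term $a_Q[w]_Q^2$. We use the second in $a_Q|Q|w_Q^2\leq C\ell\int_Qa_Qw(x)\,dx$. Summing over $Q$,
\[
 \int_{U_{r_*}(t)}w^2|\nabla e^{-\tau L}u|\leq C\tau^{\sigma-\frac12}\D(r_2,t)+\frac{C\ell}{\sqrt\tau}\iint_{U'\times\R^n}w(x)G_\tau(x-y)|\delta u|.
\]
Multiply by $\tau^{s-1}$ and integrate over $(0,d^2)$. The first term gives $Cd\,\D(r_2,t)$. For the second we have
\[
 \int_0^{d^2}\tau^{s-3/2}G_\tau(x-y)\,d\tau\leq C\frac{\min\{|x-y|,d\}}{|x-y|^{n+2\sigma}}.
\]
Also $|\delta u|\leq|\delta w|+f(y)$ whenever $w(x)>0$. It remains to estimate
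\[
 \ell\iint_{U'\times\R^n}w(x)\big(f(y)+|\delta w|\big)\min\{|x-y|,d\}\,d\mu.
\]
The part with $f(y)$ is at most $d\,\D(r_2,t)$. In the part with $|\delta w|$ and $|x-y|\leq d$ we use
\[
 \ell w(x)|\delta w||x-y|\leq d|\delta w|^2+d^{-1}w(x)^2|x-y|^2,
\]
which gives $d\,\D(r_2,t)+Cd^{-1}\ell^2E(t)$. For $|x-y|>d$ we use $|\delta w|\leq C\ell(1+|x-y|)$, which gives $Cd^{1-2\sigma}\ell^2E(t)$. Since $0<2\sigma-1<1$, this proves \eqref{e:drift}.

\textbf{Fourth Step: Absorption and embedding.}
Choose $d=cN^{-1/(2\sigma-1)}$ with $c$ small, and let $q_0=2\sigma/(2\sigma-1)>2$. From \eqref{e:X} and \eqref{e:drift},
\begin{equation}\label{e:absorb}
 \D(r_1)\leq X(\zeta)\leq\tfrac12\D(r_2)+C(r_2-r_1)^{-q_0}\ell^2E.
\end{equation}
Let $r'=r+(R-r)/4$. We apply \eqref{e:absorb} along radii that increase geometrically from $r'$ to $(r+R)/2$, as in \cite[Lemma 6.1]{g03}. This gives $\D(r')\leq C(R-r)^{-q_0}\ell^2E$, and \eqref{e:cross} follows.

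Using \eqref{e:absorb} once more with $r_1=r$ and $r_2=r'$, we get the same bound for $X(\zeta)$. The fractional Sobolev inequality and interpolation give
\[
 \iint(w\zeta)^{2(1+\kappa)}\leq CX(\zeta)^{1+\kappa}.
\]
Chebyshev's inequality now yields \eqref{e:levels} with $q=q_0(1+\kappa)$.
\end{proof}

\section{Decrease in Oscillation}\label{s:oscillation}
All levels used below are at least $1/4$, so the degeneracy at $u=0$ does not enter the constants. The use of the interaction term \eqref{e:cross} to shrink a level set goes back to \cite{ccv11}.

\begin{proof}[Proof of Lemma \ref{l:osc}]
\textbf{First Step: The conditions {\rm(E2)} and {\rm(E3)}.}
Let $\eta_0=(\beta-2s)/2$ and $\eta\leq\eta_0$. By \eqref{e:trap}, $v\leq C(1+|x|)^{\eta_0}$. Let $\tau\geq1$ and $h=e^{-\tau L}v$. By \eqref{e:heat}, $|h|+\tau|Lh|\leq C\tau^{\eta_0/2}$ in $B_{6\sqrt\tau}$. Hence \eqref{e:H} gives
\[
 \osc_{B_6}h\leq C\tau^{(\eta_0-\beta)/2}.
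\]
By \eqref{e:cacc}, $\int_B|\nabla h|\leq C\rho^{n-1}\tau^{(\eta_0-\beta)/2}$ for every ball $B$ of radius $\rho\leq1$ that meets $B_3$. Since $2s+\eta_0<\beta$, the function $\tau^{s-1+(\eta_0-\beta)/2}$ is integrable on $(1,\infty)$. Thus (E2) holds in $B_3$ with $V=0$ and $W=b_{>1}$.

Suppose that $B_3\subset\Omega$. Since $v=0$ on $\Omega^c$, \eqref{e:trap} gives $1\leq\omega(1+\Psi)$ there. By \eqref{e:kill} and $J'\leq2J$,
\begin{equation}\label{e:Zv}
 Zv\leq Z1+\omega Z\Psi\leq C\omega\int_{|y|\geq3}\frac{1+\Psi(y)}{|y|^{n+2\sigma}}\,dy\leq C\omega\qquad\text{in }B_2.
\end{equation}

\textbf{Second Step: From one time slice to a pointwise bound.}
Let $w=(v-k)_\pm$ satisfy $w\leq\ell(1+2|x|)$, with $k$ and $k\pm\ell/2$ in $[1/4,1]$. In the lower case assume that $B_3\subset\Omega$ and $\ell=\omega/2$, so that (E3) holds by \eqref{e:Zv}. We claim that there are $T,\nu>0$ such that, for $t_1\in\T\cap(-T,-T/2)$,
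\begin{equation}\label{e:slice}
 |\{w(t_1)>0\}\cap B_2|\leq\nu\quad\Longrightarrow\quad w\leq\ell/2\ \text{ in }(-T/4,0)\times B_{1/2}.
\end{equation}
Let $E_j$ be the measure of $\{w>(1-2^{-j})\ell/4\}$ in $(t_1,0)\times B_{1+2^{-j}}$. By \eqref{e:levels} with $\psi=|x|$,
\[
 E_{j+1}\leq C_1^{j+1}(\nu+E_j)^{1+\kappa},\qquad E_0\leq T|B_2|,
\]
where $C_1$ does not depend on $T$. Let $y_j(\nu)$ be defined by equality in these two relations, so that $E_j\leq y_j(\nu)$. Fix $T$ so small that $y_j(0)\to0$.

Each $y_j$ is continuous in $\nu$. So given $\nu_1>0$, we may choose first $j$ and then $\nu$ so that $y_j(\nu)<\nu_1$. Then
\[
 |\{w>\ell/4\}\cap((-T/2,0)\times B_1)|<\nu_1.
\]
Now apply Lemma \ref{l:dg} to $(w-\ell/4)_+$, with $\psi=\max\{|x|,-2t/T\}$, $R=1$, $r=1/2$ and $\e=1/4$. The set $U_1(t_1)$ is empty. For $\nu_1$ small this proves \eqref{e:slice}.

\textbf{Third Step: The alternative.}
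Suppose first that $B_3\subset\Omega$, and that
\[
 |\{v(t_1)<1-\omega/2\}\cap B_2|\leq\nu\quad\text{for some }t_1\in\T\cap(-T,-T/2).
\]
We apply \eqref{e:slice} in the lower case with $k=1-\omega/2$ and $\ell=\omega/2$. This gives $v\geq1-\omega+\omega/4$ in $(-T/4,0)\times B_{1/2}$.

Otherwise, with $\nu'=\min\{\nu,\theta|B_1|\}$,
\[
 |\{v(t)<1-\omega/2\}\cap B_4|\geq\nu'\quad\text{for a.e. }t\in(-T,-T/2).
\]
Indeed, if $B_3\not\subset\Omega$ this follows from \eqref{e:density}. Let $0<\e\leq1/4$, $\ell=\e\omega$ and $w=(v-1+\ell)_+$. If $\eta\leq\e/2$, then $w\leq\ell(1+|x|)$. Moreover $f\geq\omega/4$ where $v<1-\omega/2$.

Take $I=[t_1,-T/2]$ with $t_1\in\T\cap(-T,-3T/4)$. By \eqref{e:cross} with $\psi=|x|$, $r=2$ and $R=3$,
\[
 \omega\nu'\int_I\int_{B_2}w\leq C\ell^2,\qquad\text{so}\qquad|\{w>\ell/2\}\cap(I\times B_2)|\leq C\e/\nu'.
\]
Fix $\e$ so that $C\e/\nu'<\nu T/4$. Then $|\{w(t)>\ell/2\}\cap B_2|\leq\nu$ for some $t\in\T$ in the interior of $I$. We apply \eqref{e:slice} to $(w-\ell/2)_+$, with $\ell/2$ in place of $\ell$. This gives $v\leq1-\e\omega/4$ in $(-T/4,0)\times B_{1/2}$.

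The lemma holds with $\lambda=\e/4$ and $\eta_1=\min\{\eta_0,\e/2\}$.
\end{proof}

\section{Proof of Regularity}\label{s:regularity}
\begin{proof}[Proof of Theorem \ref{t:continuity}]
We use intrinsic cylinders as in \cite{d93}. Fix $\eta\leq\eta_1$ with $8^{-\eta}\geq1-\lambda$. Given $t_0>0$ and $x_0\in\R^n$, put
\[
 r_j=8^{-j}(Mt_0/T)^{1/(2\sigma)},\qquad\omega_j=8^{-\eta j}M.
\]
We construct a nondecreasing sequence $m_j$ and a nonincreasing sequence $M_j=m_j+\omega_j$ such that
\[
 m_j\leq u\leq M_j\quad\text{in }Q_j=(t_0-Tr_j^{2\sigma}/M_j,\,t_0)\times B_{4r_j}(x_0).
\]
We start with $m_0=0$ and $M_0=M$. These bounds hold in all of $\R^n$.

Suppose that the construction is complete up to $j$. For $i<j$,
\[
 M_{i+1}\geq M_i-(1-8^{-\eta})\omega_i\geq M_i/2.
\]
Since $2\sigma>1$, the cylinders are nested. Let
\[
 v(t,x)=M_j^{-1}u(t_0+r_j^{2\sigma}t/M_j,\,x_0+r_jx),\qquad\omega=\omega_j/M_j.
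\]
Then $1-\omega\leq v\leq1$ in $(-T,0)\times B_4$. If $4\cdot8^{i-1}\leq|x|<4\cdot8^i$ with $i\geq1$, we use the bounds at step $\max\{j-i,0\}$. They show that $v$ lies within $\omega(8^{\eta i}-1)\leq\omega\Psi(x)$ of the interval $[1-\omega,1]$. Thus \eqref{e:trap} holds.

If the first alternative of Lemma \ref{l:osc} holds, we set $m_{j+1}=m_j$. Otherwise we set $M_{j+1}=M_j$. In the new variables $Q_{j+1}$ has radius $1/2$ and length $8^{-2\sigma}TM_j/M_{j+1}\leq T/4$. So the bounds hold at step $j+1$.

Since $M_j\leq M$, the oscillation of $u$ on $(t_0-Tr_j^{2\sigma}/M,t_0)\times B_{4r_j}(x_0)$ is at most $M(r_j/r_0)^\eta$. This holds for every $(t_0,x_0)$, and the theorem follows with $\alpha=\eta/(2\sigma)$.
\end{proof}

\section{Loss of Continuity}\label{s:loss}
We first describe the media in Theorem \ref{t:loss}. Write $r=|x|$ and $e=x/r$. In each case
\[
 L=-\partial_r^2-\frac{n-1}r\partial_r+\frac1{r^2}\mathcal S,
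\]
where $\mathcal S$ is an elliptic operator in the angular variables. An eigenfunction $Y$ of $\mathcal S$ with eigenvalue $\beta(\beta+n-2)$ gives the solution $r^\beta Y$. We call $\beta\geq0$ its exponent.

In cases (a) and (b) we write $x=(x',x'')\in\R^2\times\R^{n-2}$, with $x'=r\cos\vartheta\,(\cos\varphi,\sin\varphi)$ and $0\leq\vartheta\leq\pi/2$. We fix $\beta\in(0,2s)$ and put
\[
 a=\frac{\beta(\beta+n-2)}{2n},\qquad Y=\cos^2\vartheta-\frac2n.
\]
The function $Y$ is a spherical harmonic of degree two.

\textit{Case} (a). Let $A=e\otimes e+a(I-e\otimes e)$, so that $\mathcal S=-a\Delta_{S^{n-1}}$. Let $\G$ be the group generated by the quarter turn in $x'$ and the signed permutations of $x''$. The invariant spherical harmonics of degree at most two are spanned by $1$ and $Y$.

\textit{Case} (b). Identify $\R^4$ with $\mathbb C^2$, and let
\[
 A=e\otimes e+a(I-e\otimes e)+6a\,(ie)\otimes(ie).
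\]
On spherical harmonics of bidegree $(j,l)$, the operator $\mathcal S$ acts as multiplication by
\[
 a\big((j+l)(j+l+2)+6(j-l)^2\big).
\]
The least positive eigenvalue is therefore $8a$, and the next is $9a$. The eigenspace of $8a$ is spanned by $Y$ and the real and imaginary parts of $x'\overline{x''}/r^2$. Let $\G$ be generated by $x'\mapsto ix'$. Then only the multiples of $Y$ in this eigenspace are invariant.

\textit{Case} (c). Let $\vartheta\geq0$ be the angle with the bisector, $Y=\cos\beta\vartheta$, $a=1$, and let $\G$ be trivial. There is no variable $\varphi$, and $\mathcal S$ carries the Dirichlet condition.

In all three cases $\G$ preserves $\Omega$ and $A$. Among invariant functions, $\beta$ is the least positive exponent and it is simple. Fix $\beta'\in(\beta,2s)$ below the next such exponent. Also, $Y$ is a nonincreasing function of $\vartheta$, with $Y(0)>0$ and $Y=Y(0)+O(\vartheta^2)$. The field $V_0=-A\nabla(r^\beta Y)$ satisfies
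\begin{equation}\label{e:V0}
 V_0\cdot\nabla r=-\beta r^{\beta-1}Y,\qquad V_0\cdot\nabla\vartheta=-ar^{\beta-2}Y'(\vartheta)\geq0,\qquad V_0\cdot\nabla\varphi=0.
\end{equation}
In case (b) this uses $ie\cdot\nabla Y=0$. The next lemma is proved in the appendix.

\begin{lemma}\label{l:cone}
Let $h\in H_0^1(\Omega)$ be invariant with $Lh$ bounded. There is a number $c(h)$, linear in $h$, such that for $0<\varrho\leq1$ and $N_\varrho=\|h\|_\infty+\varrho^2\|Lh\|_\infty$,
\[
 |c(h)|\leq C\varrho^{-\beta}N_\varrho,\qquad
 |\nabla(h-c(h)r^\beta Y)|\leq C\varrho^{-\beta'}r^{\beta'-1}N_\varrho\quad\text{in }\Omega\cap B_{\varrho/2}.
\]
Moreover $\beta_L=\beta$ in cases {\rm(b)} and {\rm(c)}.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:loss}]
All constants in this proof are independent of the small radius $r_0$, which is chosen last.

\textbf{First Step: The velocity near the origin.}
For invariant $v$ with $|v|\leq1$ define
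\[
 \mathfrak c(v)=\frac1{\Gamma(s)}\int_0^\infty\tau^{s-1}c(e^{-\tau L}v)\,d\tau.
\]
We apply Lemma \ref{l:cone} to $h=e^{-\tau L}v$ with $\varrho=\min\{8\sqrt\tau,1\}$. Then $N_\varrho\leq C$, and $N_\varrho$ decays exponentially for large $\tau$. Since $\beta<2s$, the integral converges uniformly in $v$. For fixed $\tau$ we also have $|c(e^{-\tau L}v)|\leq C_\tau\|v\|_{H^{-1}}$. Hence $\mathfrak c$ is uniformly continuous in the $H^{-1}$ norm on this set of functions.

Let $0\leq u\leq1$ be an invariant solution and put $c(t)=\mathfrak c(u(t))$. For $\rho<1/8$ and $x\in\Omega$ with $\rho/8\leq|x|\leq2\rho$, Lemma \ref{l:cone} gives
\begin{equation}\label{e:expansion}
\begin{aligned}
 |b_{>\rho}-c(t)V_0|&\leq C\rho^{\beta-1}\int_0^{\rho^2}\tau^{s-1-\beta/2}d\tau+C\rho^{\beta'-1}\int_{\rho^2}^\infty\tau^{s-1}\varrho^{-\beta'}N_\varrho\,d\tau\\
 &\leq C\rho^{\beta'-1}.
\end{aligned}
\end{equation}

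\textbf{Second Step: The initial data.}
Let $j$ be the first positive zero of the Bessel function $\mathcal J_{\beta+n/2-1}$. Let $h_*$ be the positive multiple of $r^{1-n/2}\mathcal J_{\beta+n/2-1}(jr)Y$ with $\|h_*\|_\infty=1$. This is an eigenfunction of $L$ with $c(h_*)>0$, so $\mathfrak c(h_*)>0$. In cases (a) and (b) put $g=(1+h_*)/2$, and note that $\mathfrak c$ vanishes on radial functions. In case (c) put $g=h_*$. Then $0\leq g\leq1$ and $\mathfrak c(g)>0$.

Let $0\leq u_0\leq1$ be invariant, and let $u$ be the invariant solution from Theorem \ref{t:existence}. By \eqref{e:time} there are $c_0,t^\sharp>0$ such that
\begin{equation}\label{e:c0}
 c_0\leq c(t)\leq1/c_0\qquad\text{for }0\leq t\leq t^\sharp,
\end{equation}
provided $\|u_0-g\|_2$ is below a fixed threshold.

Fix a small $\e_0$ with $3\e_0<\pi/8$. For $\varphi_0\in\{0,\pi/4\}$ let
\[
 S_{\varphi_0}=\{r_0/2\leq r\leq4r_0,\ \vartheta\leq3\e_0,\ |\varphi-\varphi_0|\leq3\e_0\}.
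\]
The $\G$-orbits of these two sets are disjoint and lie in $\overline{B}_{4r_0}$. For small $r_0$ we can therefore choose an invariant $u_0\in C_c^\infty(\Omega)$, with $0\leq u_0\leq1$, which is below the threshold and satisfies
\[
 u_0=3/4\ \text{ on }S_0,\qquad u_0=1/4\ \text{ on }S_{\pi/4}.
\]
In case (c) we keep only $S_0$, and omit $\varphi$ here and below.

\textbf{Third Step: Sets that shrink to the origin.}
For $\bar r\in[r_0,2r_0]$ let $X(t)$ solve
\[
 \dot X=-c(t)\beta Y(0)X^{\beta-1},\qquad X(0)=\bar r.
\]
By \eqref{e:c0}, $X$ reaches zero at a time $t_*(\bar r)\leq Cr_0^{2-\beta}<t^\sharp$. Put $z=\log(r/X(t))$ and
\[
 \psi_0=\min\big\{3,\ \e_0^{-1}\max\{|z|,\vartheta,|\varphi-\varphi_0|\}\big\}.
\]
Write $\frac D{Dt}=\partial_t+c(t)V_0\cdot\nabla$. By \eqref{e:V0},
\[
 \frac{Dz}{Dt}=c(t)\beta X^{\beta-2}\big(Y(0)-e^{(\beta-2)z}Y(\vartheta)\big).
\]
When $\vartheta\leq|z|\leq3\e_0$, the last factor equals $(2-\beta)Y(0)z+O(z^2)$. It has the sign of $z$ if $\e_0$ is small. Together with \eqref{e:V0}, this shows that $D\psi_0/Dt\geq0$ almost everywhere.

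On $\{\psi_0<3\}$ we have $X/2<r<2X$ and $|\nabla\psi_0|\leq C/X$. Let
\[
 \psi=\psi_0+C_2\int_0^tX^{\beta'-2}dt',\qquad U_R(t)=\{\psi(t,\cdot)<R\}.
\]
By \eqref{e:expansion} we can fix $C_2$ so that
\begin{equation}\label{e:outflow}
 \partial_t\psi+b_{>\rho}\cdot\nabla\psi\geq0\quad\text{in }U_2(t)\quad\text{whenever }\rho/4\leq X(t)\leq\rho.
\end{equation}
By \eqref{e:c0},
\[
 \int_0^{t_*}X^{\beta'-2}dt\leq C\int_0^{\bar r}X^{\beta'-\beta-1}dX\leq Cr_0^{\beta'-\beta}.
\]
So for small $r_0$, the set $U_1(t)$ is a nonempty open subset of $B_{2X(t)}$ for every $t<t_*$. Also $U_2(0)\subset S_{\varphi_0}$.

\textbf{Fourth Step: The values are carried along.}
Let $\rho_i=2^{-i}\bar r$. Choose times $t_i\in\T$ with $t_0=0$ and $\rho_i/2<X(t_i)\leq\rho_i$. Rescale the interval $[t_i,t_{i+1}]$ by \eqref{e:scale}, with factor $\rho_i$ and $N=1$. Its length becomes at most
\[
 C\rho_i^{2-\beta-2\sigma}=C\rho_i^{2s-\beta}.
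\]
In the new variables (E1)--(E3) hold with $\ell=1$, any $R\leq2$, and a fixed $K$. Indeed, (E2) holds with $V=b_{>1}$ and $W=0$ by \eqref{e:outflow}. Condition (E3) follows from \eqref{e:kill}, because $U_2(t)$ stays a fixed distance from the rescaled boundary. Moreover $|U_2|\leq C\rho_i^{2s-\beta}$ on this interval.

Lemma \ref{l:dg} therefore applies with
\[
 \e=R-r=\e_i:=C\rho_i^{(2s-\beta)\kappa/(2q)}.
\]
It says that if $u(t_i)\geq k$ in $U_R(t_i)$, then $u(t)\geq k-\e_i$ in $U_{R-\e_i}(t)$ for $t_i\leq t\leq t_{i+1}$. The same holds for upper bounds. Choose $r_0$ so small that $\sum_i\e_i\leq1/8$. Then all levels stay in $[1/8,1]$. By induction on $i$, for every $t<t_*(\bar r)$,
\[
 u(t)\geq5/8\ \text{ in }U_1(t)\ \text{ if }\varphi_0=0,\qquad u(t)\leq3/8\ \text{ in }U_1(t)\ \text{ if }\varphi_0=\pi/4.
\]

Finally, fix $t\in(t_*(r_0),t_*(2r_0))$. Since
\[
 X(t)^{2-\beta}=\bar r^{2-\beta}-(2-\beta)\beta Y(0)\int_0^tc(t')\,dt',
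\]
$X(t)$ takes arbitrarily small positive values as $\bar r$ varies. So every neighborhood of the origin contains an open set where $u(t)\geq5/8$. In cases (a) and (b) it also contains an open set where $u(t)\leq3/8$. In case (c) it contains an open subset of $\Omega^c$, where $u=0$. The theorem is proved.
\end{proof}

\section{Appendix}
\begin{proof}[Proof of Lemma \ref{l:trace}]
Let $w_j$ be the function that equals the mean of $w$ on each dyadic subcube of side $2^{-j}\rho$. Then $w_{j+1}-w_j$ is constant on cubes of side $2^{-j-1}\rho$. Hence
\[
 \int_Q|w_{j+1}-w_j|^2g\leq\frac{2^{j+1}a}\rho\int_Q|w_{j+1}-w_j|^2\leq\frac{C2^ja}\rho(2^{-j}\rho)^{2\sigma}[w]_Q^2.
\]
Since $2\sigma>1$, the square roots are summable in $j$. Also $\int_Qw_0^2g\leq a\rho^{-1}|Q|w_Q^2$, and $w_j\to w$ almost everywhere. We conclude by the triangle inequality in $L^2(g\,dx)$ and Fatou's lemma.
\end{proof}

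\begin{proof}[Proof of Lemma \ref{l:cone}]
The argument uses only the equation in $\Omega\cap B_\varrho$, so by scaling we may assume that $\varrho=1$ and $N_\varrho=1$. Write
\[
 h=h_0(r)+h_1(r)Y+h^\perp,
\]
where $h^\perp$ is orthogonal on each sphere to the other two terms. In case (c) there is no term $h_0$. The functions $h_0$ and $h_1$ are bounded solutions of Euler equations with bounded right sides. Since $\beta<2$, variation of constants gives
\[
 h_0=h_0(0)+O(r^2),\qquad h_1=c(h)r^\beta+O(r^2),\qquad|c(h)|\leq C.
\]
Let $\beta''>\beta'$ be the next invariant exponent. The angular $L^2$ norm $\mathcal N(r)$ of $h^\perp$ is bounded. Where it is positive, it satisfies
\[
 -\mathcal N''-\frac{n-1}r\mathcal N'+\frac{\beta''(\beta''+n-2)}{r^2}\mathcal N\leq C.
\]
We compare it with the supersolution $Cr^{\beta'}+\e r^{2-n-\beta''}$ and let $\e\to0$. This gives $\mathcal N\leq Cr^{\beta'}$.

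Thus $\tilde h=h-h_0(0)-c(h)r^\beta Y$ has quadratic mean $O(r^{\beta'})$ on the annulus $\{r/2<|x|<3r/2\}$, and $L\tilde h=Lh$ is bounded. After scaling, the coefficients are uniformly smooth on these annuli. Local $W^{2,p}$ estimates give $|\nabla\tilde h|\leq Cr^{\beta'-1}$. In case (c) we first make an odd reflection across the straight sides.

In cases (b) and (c), $\beta$ is the least positive exponent even without symmetry. We repeat the argument for general $h$, with $h_1Y$ replaced by the projection on the whole eigenspace of $\beta$, and with $\beta'$ below the next exponent. This gives \eqref{e:H} for balls centered at the origin with $R\leq1$. For $x\neq0$ and $R\leq\min\{|x|/2,1\}$, the gradient estimates for smooth coefficients give \eqref{e:H} with exponent $1$; in case (c) we again use odd reflection. For a general ball we apply the first estimate between the radii $R$ and $|x|$, and the second below $|x|$. Hence $\beta_L\geq\beta$. The function $r^\beta Y$, multiplied by a radial cut-off, shows that $\beta_L\leq\beta$.
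\end{proof}

\begin{thebibliography}{99}

\bibitem{acv17}
M. Allen, L. Caffarelli, and A. Vasseur, \emph{Porous medium flow with both a fractional potential pressure and fractional time derivative}, Chin. Ann. Math. Ser. B \textbf{38} (2017), 45--82.

\bibitem{a67}
D. G. Aronson, \emph{Bounds for the fundamental solution of a parabolic equation}, Bull. Amer. Math. Soc. \textbf{73} (1967), 890--896.

\bibitem{ccv11}
L. Caffarelli, C. H. Chan, and A. Vasseur, \emph{Regularity theory for parabolic nonlinear integral operators}, J. Amer. Math. Soc. \textbf{24} (2011), 849--869.

\bibitem{csv13}
L. Caffarelli, F. Soria, and J. L. V\'azquez, \emph{Regularity of solutions of the fractional porous medium flow}, J. Eur. Math. Soc. \textbf{15} (2013), 1701--1746.

\bibitem{cv11}
L. Caffarelli and J. L. V\'azquez, \emph{Nonlinear porous medium flow with fractional potential pressure}, Arch. Ration. Mech. Anal. \textbf{202} (2011), 537--565.

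\bibitem{cv15}
L. Caffarelli and J. L. V\'azquez, \emph{Regularity of solutions of the fractional porous medium flow with exponent $1/2$}, arXiv:1409.8190.

\bibitem{cgps26}
J. A. Carrillo, R. Guimar\~aes, D. Padilla-Garza, and R. Shu, \emph{A variational approach to an anisotropic nonlocal porous medium equation with drift}, arXiv:2611.24677.

\bibitem{d93}
E. DiBenedetto, \emph{Degenerate parabolic equations}, Springer, New York, 1993.

\bibitem{gt01}
D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem{g03}
E. Giusti, \emph{Direct methods in the calculus of variations}, World Scientific, 2003.

\bibitem{h19}
G. Huaroto, \emph{Initial boundary value problem for anisotropic fractional type degenerate parabolic equation}, arXiv:1903.03419.

\bibitem{hn18}
G. Huaroto and W. Neves, \emph{Initial-boundary value problem for a fractional type degenerate heat equation}, Math. Models Methods Appl. Sci. \textbf{28} (2018), 1199--1231.

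\bibitem{itv20}
C. Imbert, R. Tarhini, and F. Vigneron, \emph{Regularity of solutions of a fractional porous medium equation}, arXiv:1910.00328.

\bibitem{klp25}
K. Kim, H.-S. Lee, and H. Prasad, \emph{Local H\"older regularity for nonlocal porous media and fast diffusion equations with general kernel}, arXiv:2504.15735.

\bibitem{m63}
N. G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{17} (1963), 189--206.

\bibitem{nv18}
Q.-H. Nguyen and J. L. V\'azquez, \emph{Porous medium equation with nonlocal pressure in a bounded domain}, Comm. Partial Differential Equations \textbf{43} (2018), 1502--1539.

\bibitem{o05}
E. M. Ouhabaz, \emph{Analysis of heat equations on domains}, Princeton University Press, 2005.

\bibitem{svz13}
L. Silvestre, V. Vicol, and A. Zlato\v s, \emph{On the loss of continuity for super-critical drift-diffusion equations}, Arch. Ration. Mech. Anal. \textbf{207} (2013), 845--877.

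\bibitem{s87}
J. Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. (4) \textbf{146} (1987), 65--96.

\end{thebibliography}

\end{document}
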